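\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sx}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The optimal number of factors in extreme-value models with multiple extreme directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

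\begin{document}
\maketitle

\begin{abstract}
The dependence structure of a max-stable distribution is infinite-dimensional, whereas the models fitted to data have finitely many parameters. The number of parameters that is really needed is determined. Every $d$-variate stable tail dependence function is within relative error $\eps$ of a max-linear model with $O(\eps^{-(1-1/d)})$ factors and exactly the same extreme directions. The exponent is below one in every dimension, and $d$ can be replaced by the size of the largest extreme direction. When the angular measure has a continuous density in the interior of the simplex, the minimal number of factors obeys an exact asymptotic formula. The metric entropy of the class of all stable tail dependence functions has the same order, so that no stably parametrized model does essentially better. If the dimension grows, the exponent passes from one to two when $d$ is of order $\log(1/\eps)$. As a consequence, a mixture model with fewer than $\sqrt k$ columns, fitted by least squares to $k$ exceedances, is asymptotically as accurate as the nonparametric estimator, whatever the true dependence structure.
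\end{abstract}

\noindent{\it Keywords:} extreme directions, max-linear model, metric entropy, mixture model, stable tail dependence function

\section{Introduction}

Let $X=(X_1,\ldots,X_d)$ be a vector of risks. If $X$ is in the domain of attraction of a max-stable distribution, the probability that at least one component exceeds a high threshold is governed by the stable tail dependence function (stdf) $\ell$. Unlike the margins, $\ell$ is not confined to a parametric family. Choosing a model for it is the basic difficulty of multivariate extreme value statistics.

A useful model must allow some groups of variables to be large while the others are not. Such groups are called \emph{extreme directions} (Goix et al., 2017; Simpson et al., 2020). In the max-linear model they are the supports of the columns of a coefficient matrix (Einmahl et al., 2012; Boulin and Bücher, 2025). The mixture model of Mourahib et al.\ (2025a) attaches a max-stable factor to each column, and represents every max-stable distribution if the factors are arbitrary. Mourahib et al.\ (2025b) fit it by penalized least squares, adding columns one at a time. For this they take the factors to be logistic or Hüsler--Reiss, and they prove consistency when that choice is correct.

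With parametric factors, the model is no longer universal. It remains dense if columns may share an extreme direction (Fougères et al., 2013), but density says nothing about cost. How many columns does an arbitrary dependence structure require? How does the answer depend on the extreme directions? Could another model do with far fewer parameters?

General methods give upper bounds. Placing the angular measure on a grid achieves error $\eps$ with $O(\eps^{-(d-1)})$ columns, and sampling from it needs $O(\eps^{-2})$. Discrepancy bounds for boxes (Beck, 1981; Aistleitner et al., 2018) point to $\eps^{-1}$ times a power of a logarithm. Since $\ell$ is the support function of a max-zonoid (Molchanov, 2008), the closest solved problem is the approximation of zonoids by sums of segments. There the optimal order is $\eps^{-2(d-1)/(d+2)}$ (Bourgain et al., 1989; Matou\v{s}ek, 1996; Siegel, 2023), which approaches the sampling bound as $d$ increases. For $d=2$, both problems concern convex polygons. For $d\ge3$, we know of no sharp result for stdfs.

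We show that the optimal order is
\[
 \eps^{-(1-1/d)} .
\]
The upper bound needs no assumption on $\ell$ and preserves the extreme directions. A direction $J$ costs $O(\eps^{-(1-1/|J|)})$ columns, whatever the ambient dimension. For the usual models we obtain an asymptotic equivalent of the minimal number of columns, in which $\ell$ enters through one explicit integral. This is an analogue of the theorems of Zador (1982) on quantization and of McClure and Vitale (1975) and Gruber (1993) on polytopes. We also find the order of the metric entropy of the class of stdfs, locate the dimension at which the advantage over sampling disappears, and remove the assumption of correct specification from least-squares estimation.

The proof rests on the fact that each partial derivative of $\ell$ is a distribution function of $d-1$ ratios. We combine this with the dyadic decomposition of orthants familiar from discrepancy theory and with a Carathéodory-type reduction. The cost of the dyadic boxes turns out to concentrate near one cubical shape. This removes all logarithms and makes the problem asymptotically local, which leads to the exact formula.

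Section~\ref{sec:back} recalls the mixture model. Section~\ref{sec:approx} contains the approximation theorems and Section~\ref{sec:est} their statistical consequences. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\paragraph{Notation.} Throughout, $d\ge2$, $D=\{1,\ldots,d\}$ and $\beta=1-1/d$. The unit vectors are $e_j$, and $\one_I=\sum_{j\in I}e_j$. Exponentials and logarithms of vectors are componentwise. Distances between vectors refer to the maximum norm. For a function on $[0,\infty)^d$, we write $\|f\|_\infty=\sup_{[0,1]^d}|f|$. The positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{Background}\label{sec:back}

\subsection{Stable tail dependence functions}

For a finite measure $H$ on the simplex $\Sx=\{w\in[0,1]^d:\sum_jw_j=1\}$, put
\[
 \ell_H(x)=\int_{\Sx}\max_{j\in D}(w_jx_j)\,H(dw),\qquad x\in[0,\infty)^d .
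\]
The stdfs are the functions $\ell=\ell_H$ for which all first moments $\int w_j\,dH$ equal one (de Haan and Ferreira, 2006, Chapter~6). Then $H$ is the \emph{angular measure} and has mass $d$, and $\exp\{-\ell(1/z_1,\ldots,1/z_d)\}$ is a max-stable distribution function. The set $\cL_d$ of all stdfs is convex and compact for $\|\cdot\|_\infty$. Since $\ell(x)\ge\max_jx_j$, every function $f$ that is homogeneous of order one satisfies
\begin{equation}\label{eq:rel}
 \|f-\ell\|_\infty\le\eps\quad\Longrightarrow\quad|f-\ell|\le\eps\ell\ \text{ on }[0,\infty)^d .
\end{equation}

\subsection{Extreme directions and the mixture model}

For non-empty $J\subseteq D$, let $\Sx_J=\{w\in\Sx:w_j>0\text{ iff }j\in J\}$. The collection of extreme directions is $\cJ=\{J:H(\Sx_J)>0\}$. With $a_{jJ}=\int_{\Sx_J}w_j\,dH$, splitting $H$ over the faces gives
\begin{equation}\label{eq:canon}
 \ell(x)=\sum_{J\in\cJ}\ell^{(J)}\big((a_{jJ}x_j)_{j\in J}\big),
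\end{equation}
where $\ell^{(J)}$ is a $|J|$-variate stdf whose only extreme direction is $J$ (Mourahib et al., 2025a).

A \emph{coefficient matrix} is a non-negative $d\times r$ matrix $A=(a_{js})$ with unit row sums and no zero column. The \emph{signature} of column $s$ is $\{j:a_{js}>0\}$. A mixture model has stdf $\sum_s\ell^{(s)}((a_{js}x_j)_j)$, where each factor $\ell^{(s)}$ has the single extreme direction $D$. Its extreme directions are the signatures, which we allow to repeat. Completely dependent factors give the max-linear model
\[
 \ell_A(x)=\sum_{s=1}^r\max_{j\in D}(a_{js}x_j),
\]
whose angular measure has at most $r$ atoms. It is a limit of mixture logistic models, and of mixture Hüsler--Reiss models, with the same matrix.

\begin{definition}
For $\ell\in\cL_d$, let $r(\ell,\eps)$ be the least number of columns of a coefficient matrix $A$ such that $|\ell_A-\ell|\le\eps\ell$ on $[0,\infty)^d$. Put $r_d(\eps)=\sup_{\ell\in\cL_d}r(\ell,\eps)$.
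\end{definition}

The error is thus relative, and it is uniform over all configurations of thresholds. For $\eps\le1/2$, the two max-stable distribution functions differ by at most $\eps$.

\section{Approximation by the mixture model}\label{sec:approx}

\subsection{Arbitrary dependence structures}

\begin{theorem}\label{thm:upper}
There are constants $C_1=1,C_2,C_3,\ldots$ with the following property. For every stdf $\ell$, in any dimension, and every $\eps\in(0,1)$, there is a coefficient matrix $A$ such that:
\begin{enumerate}
\item[(i)] $|\ell_A-\ell|\le\eps\ell$ on $[0,\infty)^d$;
\item[(ii)] the signatures of $A$ are exactly the extreme directions of $\ell$, and the columns with signature $J$ add up to $(a_{jJ})_{j\in D}$;
\item[(iii)] at most $C_{|J|}\,\eps^{-(1-1/|J|)}$ columns have signature $J$.
\end{enumerate}
In particular, $r_d(\eps)=O(\eps^{-\beta})$ for fixed $d$.
\end{theorem}

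Appendix~\ref{app:upper} contains the proof.

\begin{remark}
Replacing each maximum in $\ell_A$ by a logistic stdf with parameter $\alpha$ multiplies $\ell_A$ by a factor between $1$ and $d^\alpha$. With $\alpha=\eps/\log d$, the same matrix therefore gives a mixture logistic model, which has a density, with relative error $O(\eps)$.
\end{remark}

\subsection{The exact number of columns}

We use logarithmic coordinates. For $u\in\R^{d-1}$, put $L(u)=\ell(e^{u_1},\ldots,e^{u_{d-1}},1)$. Let $\mu$ be the image of the measure $w_dH(dw)$ on $\Sx_D$ under $w\mapsto(\log(w_d/w_j))_{j<d}$. We call $\ell$ \emph{regular} if $\mu$ has a continuous density $g$, which may vanish. Equivalently, $H$ has a continuous density on $\Sx_D$. Nothing is required on the other faces. Define
\[
 \Omega(\ell)=\int_{\R^{d-1}}\left(\frac{g(u)}{L(u)}\right)^{1-1/d}du .
\]
For smooth $\ell$, we have $g(u)=x_1\cdots x_d\,|\partial_1\cdots\partial_d\ell(x)|$ at $x=(e^u,1)$; see \eqref{eq:DL}.

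\begin{theorem}\label{thm:exact}
There is a constant $\kappa_d\in(0,\infty)$ such that every regular $\ell\in\cL_d$ satisfies $\Omega(\ell)<\infty$ and
\[
 \lim_{\eps\downarrow0}\eps^{1-1/d}\,r(\ell,\eps)=\kappa_d\,\Omega(\ell).
\]
\end{theorem}

The proof is in Appendix~\ref{app:exact}, where $\kappa_d$ is defined by a variational problem.

\begin{example}[Logistic model]\label{ex:log}
Let $\ell(x)=(\sum_jx_j^{1/\alpha})^\alpha$ with $0<\alpha<1$, and put $p_j=x_j^{1/\alpha}/\sum_ix_i^{1/\alpha}$. Then $g/L=\prod_{i=1}^{d-1}(i/\alpha-1)\prod_jp_j$ and $du=\alpha^{d-1}dp_1\cdots dp_{d-1}/\prod_jp_j$. The Dirichlet integral gives
\[
 \Omega(\ell)=\alpha^{d-1}\,\frac{\Gamma(\beta)^d}{(d-2)!}\,\prod_{i=1}^{d-1}\Big(\frac i\alpha-1\Big)^{\beta}\in(0,\infty).
\]
For $d=2$ and $\alpha=1/2$, the problem is to approximate a quarter circle by a polygon. This takes about $\pi/(8\sqrt\eps)$ edges, so that $\kappa_2=1/4$.
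\end{example}

\begin{corollary}
For fixed $d$, we have $r_d(\eps)\asymp\eps^{-(1-1/d)}$. If $\ell$ is a mixture logistic or mixture Hüsler--Reiss stdf whose largest extreme direction has $m\ge2$ elements, then $r(\ell,\eps)\asymp\eps^{-(1-1/m)}$.
\end{corollary}

The upper bounds come from Theorem~\ref{thm:upper}. For the lower bounds, apply Theorem~\ref{thm:exact} to the margin of $\ell$ on a largest extreme direction. This margin is regular with $g>0$, and taking margins does not increase the number of columns. The size of the largest extreme direction thus acts as the effective dimension of the model.

\subsection{Comparison with other parametric models}

A lower bound for max-linear models does not exclude that other factors, or an entirely different model, are more economical. The next result does. Let $N_d(\eps)$ be the least number of $\|\cdot\|_\infty$-balls of radius $\eps$ that cover $\cL_d$.

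\begin{theorem}\label{thm:entropy}
Fix $d$. Then $\log N_d(\eps)\asymp\eps^{-(1-1/d)}$ as $\eps\downarrow0$. Moreover, let $\{\ell_\theta:\theta\in\Theta\}$ be any family of stdfs with $\Theta\subseteq\R^p$.
\begin{enumerate}
\item[(i)] If $\Theta\subseteq[0,1]^p$ and $\theta\mapsto\ell_\theta$ is Lipschitz with constant $p^b$, then, for $p$ large enough,
\[
 \sup_{\ell\in\cL_d}\inf_{\theta\in\Theta}\|\ell_\theta-\ell\|_\infty\ge c_{d,b}\,(p\log p)^{-d/(d-1)} .
\]
\item[(ii)] For every continuous fitting rule $T:\cL_d\to\Theta$,
\[
 \sup_{\ell\in\cL_d}\|\ell_{T(\ell)}-\ell\|_\infty\ge c_d\,p^{-d/(d-1)} .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:entropy}. By Theorem~\ref{thm:upper}, the best max-linear approximation with $p$ parameters has error $O(p^{-d/(d-1)})$. For comparison, the convex bodies in a ball of $\R^d$ have entropy of order $\eps^{-(d-1)/2}$ (Bronshtein, 1976). For $d\ge3$, convexity thus accounts for only a small part of the structure of a stdf.

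\subsection{Growing dimension}

\begin{theorem}\label{thm:growing}
Let $\eps\downarrow0$ and $d=d(\eps)\to\infty$.
\begin{enumerate}
\item[(i)] If $d/\log(1/\eps)\to0$, then $r_d(\eps)=\eps^{-1+o(1)}$.
\item[(ii)] If $d/\log(1/\eps)\to\infty$, then, for an absolute constant $C$,
\[
 d\,\eps^{-2+o(1)}\le r_d(\eps)\le C\,d\,\eps^{-2}\log(d/\eps)(\log d)^{5/2}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:growing}. The upper bound in (ii) is not new: it follows directly from the theorem of Jambulapati et al.\ (2023) on sums of norms. The lower bound resembles that of Andoni et al.\ (2016) for cut sparsifiers, which concerns $d$ of order at least $\eps^{-2}$. Here it holds as soon as $d$ is large compared with $\log(1/\eps)$.

\section{Estimation without a parametric assumption}\label{sec:est}

Let $\hat\ell$ be the rank-based empirical stdf computed from $n$ independent observations with tail fraction $k/n$. We fix $d$, let $k\to\infty$ and assume that
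\begin{equation}\label{eq:rate}
 \|\hat\ell-\ell\|_\infty=O_P(k^{-1/2}).
\end{equation}
This holds, with no smoothness condition on $\ell$, if the margins are continuous and the bias at level $k/n$ is $O(k^{-1/2})$ uniformly on bounded sets (Goix et al., 2015). Let $\|\cdot\|$ be the $L^2$ norm for a probability measure $\pi$ on $[0,1]^d$. The uniform measure on a grid gives the least-squares criterion of Einmahl et al.\ (2018). Both theorems below are proved in Appendix~\ref{app:est}.

\subsection{Choosing the number of columns}

Let $\tilde\ell_r$ minimize the distance to $\hat\ell$, up to $o_P(k^{-1/2})$, over the max-linear, the mixture logistic or the mixture Hüsler--Reiss models with at most $r$ columns. The tolerance leaves room for a small penalty.

\begin{theorem}\label{thm:ls}
Assume \eqref{eq:rate}, with $\ell\in\cL_d$ arbitrary.
\begin{enumerate}
\item[(i)] If $r/k^{(d-1)/(2d)}\to\infty$, then $\|\tilde\ell_r-\ell\|\le\|\hat\ell-\ell\|+o_P(k^{-1/2})$.
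\item[(ii)] If $r/k^{(d-1)/(2d)}\to0$, $\pi$ is Lebesgue measure and $\ell$ is regular with $\Omega(\ell)>0$, then $\sqrt k\inf_A\|\ell_A-\ell\|\to\infty$, the infimum being over all matrices with at most $r$ columns.
\end{enumerate}
\end{theorem}

\subsection{Including the extreme directions}

Theorem~\ref{thm:ls} makes no claim about the fitted signatures. But Theorem~\ref{thm:upper}(ii) allows us to impose any consistent estimate of $\cJ$ at no loss in the rate. A simple one, in the spirit of the thickened rectangles of Goix et al.\ (2017), uses finite differences. For $j\notin I$ and $j\in J$, put
\[
 \hat b_j(I)=k^{1/4}\{\hat\ell(\one_I+k^{-1/4}e_j)-\hat\ell(\one_I)\},\qquad
 \hat a_{jJ}=\sum_{I\subseteq J\setminus\{j\}}(-1)^{|I|}\,\hat b_j\big(I\cup(D\setminus J)\big).
\]
Let $\hat\cJ=\{J:\max_{j\in J}\hat a_{jJ}>1/\log k\}$. Consider the coefficient matrices whose signatures are exactly the sets in $\hat\cJ$ and that have at most $\lceil k^{(|J|-1)/(2|J|)}\rceil$ columns with signature $J$. Let $\hat A$ minimize $\|\hat\ell-\ell_A\|$ among them up to $1/k$. If there is no such matrix, take the identity.

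\begin{theorem}\label{thm:dir}
Assume \eqref{eq:rate}, and suppose that $H(0<w_j\le t)=O(t^b)$ as $t\downarrow0$ for some $b>0$ and all $j$. Then the extreme directions of $\ell_{\hat A}$ are those of $\ell$ with probability tending to one, and $\|\ell_{\hat A}-\ell\|=O_P(k^{-1/2})$.
\end{theorem}

The procedure uses neither $b$ nor the form of the factors in \eqref{eq:canon}.

\section{Conclusion}\label{sec:concl}

Describing an arbitrary $d$-variate extremal dependence structure to accuracy $\eps$ takes of the order of $\eps^{-(1-1/d)}$ parameters. The mixture model attains this order with its simplest factors and with the correct extreme directions. It can therefore serve as a nonparametric method, with fewer than $\sqrt k$ columns for $k$ exceedances.

Several questions remain open. We do not know $\kappa_d$ for $d\ge3$, nor whether Theorem~\ref{thm:exact} extends to irregular angular measures. Theorem~\ref{thm:growing} does not give the exponent when $d$ is proportional to $\log(1/\eps)$. Finally, Section~\ref{sec:est} concerns global minimizers and says nothing about the behaviour of local search.

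\appendix

\section{A multiscale lemma}\label{app:lemma}

We use two facts.

\begin{enumerate}
\item[(R)] Given a finite measure on a measurable space $E$ and $N$ integrable functions, there is a non-negative measure with at most $N$ atoms, all in $E$, that gives these functions the same integrals (Richter, 1957; see also Bayer and Teichmann, 2006).
\item[(G)] Let $p_1,\ldots,p_M\ge0$ have sum at most $b$, and let $\delta>0$. The indices can be divided into at most $\min(M,b/\delta+1)$ groups such that every non-negative vector $p'$ with the same group totals satisfies $\max_i|p_i-p_i'|\le2\delta$.
\end{enumerate}
To prove (G), make a singleton of each $i$ with $p_i>\delta$. Collect the other indices one by one, closing a group as soon as its total exceeds $\delta$. These groups have total at most $2\delta$, and all groups but one have total above $\delta$.

Fix an integer $B\ge1$. Let $\cP$ be the set of measures of mass at most one on $[-B,B]^d$, and put $F_P(x)=\int\max_j(e^{v_j}x_j)\,P(dv)$. In this appendix, constants depend on $d$ and $B$.

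\begin{lemma}\label{lem:core}
Let $\eps\in(0,1)$ and $h=\eps^{1/d}$.
\begin{enumerate}
\item[(a)] For each $P\in\cP$ there are at most $C\eps^{-\beta}$ bounded Borel functions such that $\|F_P-F_{P'}\|_\infty\le\eps$ for every $P'\in\cP$ that gives them the same integrals as $P$.
\item[(b)] The set $\cP$ can be divided into at most $\exp(C\eps^{-\beta})$ classes such that $\|F_P-F_{P'}\|_\infty\le\eps$ within each class.
\item[(c)] Given $A_0,\eta>0$, there are $s_0,\eps_0>0$ such that the following holds for $\eps<\eps_0$. Suppose $P\in\cP$ is concentrated on $N$ Borel subsets of $\{v_d=0\}$, each of diameter at most $s_0h$, and gives mass at most $A_0h^{d-1}$ to every set of diameter at most $h$. Then some $P'\in\cP$ with at most $N+\eta\eps^{-\beta}$ atoms satisfies $F_{P'}(e_j)=F_P(e_j)$ for all $j$ and $\|F_P-F_{P'}\|_\infty\le\eta\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to dyadic boxes.} By homogeneity, we only need to consider $x$ with $\max_jx_j=1$. Raising the coordinates below $e^{-2B}$ to that value does not change $F_P(x)$. So let $x=e^u$ with $u\in[-2B,0]^d$.

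For $j\in D$, an integer $l\ge1$ and a Borel set $Q\subseteq\R^{d-1}$, define
\[
 \varphi_{jlQ}(v)=2^l\int_0^{2^{-l}}e^{v_j+t}\,1\{(v_i-v_j-t)_{i\ne j}\in Q\}\,dt,
 \qquad P_{jl}(Q)=\int\varphi_{jlQ}\,dP .
\]
Then $P_{jl}$ is a measure on $[-2B-1,2B+1)^{d-1}$ of mass at most $b=e^{B+1}$. For $y\in[-2B,0]^d$, integrating the derivative along the $j$-th axis gives
\begin{equation}\label{eq:edge}
 F_P(e^{y+2^{-l}e_j})-F_P(e^y)=2^{-l}e^{y_j}\,P_{jl}\Big(\prod_{i\ne j}[-2B-1,\,y_j-y_i)\Big).
\end{equation}

A \emph{type} is a tuple $\sigma=(j,l,l_1,\ldots,l_{d-1})$ with $0\le l_i\le l$. Its boxes are the products of half-open dyadic intervals of lengths $2^{-l_1},\ldots,2^{-l_{d-1}}$ in $[-2B-1,2B+1)^{d-1}$. There are $M_\sigma=(4B+2)^{d-1}2^{\sum_il_i}$ of them. If $y\in2^{-l}\mathbb Z^d$, each interval in \eqref{eq:edge} is a disjoint union of at most $4B+1$ unit intervals and at most one dyadic interval of each length $2^{-1},\ldots,2^{-l}$. The product is then a disjoint union of at most $C$ boxes of each type with this $j$ and $l$.

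Let $u^{(l)}$ be $u$ rounded down to $2^{-l}\mathbb Z^d$. One passes from $u^{(l-1)}$ to $u^{(l)}$ by at most one step of the form \eqref{eq:edge} for each $j$, and $u^{(l)}\to u$. With $Y=\mathbb Z^d\cap[-2B,0]^d$, we obtain
\begin{equation}\label{eq:chain}
 \|F_P-F_{P'}\|_\infty\le\max_{y\in Y}|F_P(e^y)-F_{P'}(e^y)|+C\sum_\sigma2^{-l}\Delta_\sigma ,
\end{equation}
where $\Delta_\sigma$ is the maximum of $|P_{jl}(Q)-P'_{jl}(Q)|$ over the boxes of type $\sigma$.

\emph{Step 2: tolerances.} Choose the integer $K$ with $2^{-K}\le h<2^{1-K}$. Put
\[
 q_\sigma=\sum_i(l-l_i),\qquad\rho_\sigma=|l-K|+q_\sigma,\qquad\delta_\sigma=2^{l-dK}(1+\rho_\sigma)^{-d-1}.
\]
At most $C(1+\rho)^{d-1}$ types have $\rho_\sigma=\rho$. Hence, for every $\Lambda\ge0$,
\begin{equation}\label{eq:err}
 \sum_{\rho_\sigma\ge\Lambda}2^{-l}\delta_\sigma\le\frac{C\eps}{1+\Lambda}.
\end{equation}
Let $n_\sigma=M_\sigma^{\vartheta}\delta_\sigma^{\vartheta-1}$, where $\vartheta=1/(2d)$ if $l>K$ and $\vartheta=3/4$ otherwise. Then
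\[
 n_\sigma\le C\,2^{(d-1)K}(1+\rho_\sigma)^{d+1}\,2^{(\vartheta d-1)(l-K)-\vartheta q_\sigma}.
\]
In both cases, the last exponent is at most $-\rho_\sigma/(2d)$. Since $2^{(d-1)K}\le C\eps^{-\beta}$,
\begin{equation}\label{eq:cost}
 \sum_{\rho_\sigma\ge\Lambda}n_\sigma\le\frac{C\eps^{-\beta}}{1+\Lambda}.
\end{equation}
Call $\sigma$ \emph{active} if $\delta_\sigma<b$. For the other types, $\Delta_\sigma\le\delta_\sigma$ holds automatically.

\emph{Step 3: proof of (a).} For each active type, group its boxes by (G), using the masses $P_{jl}(Q)$ and the tolerance $\delta_\sigma$. There are at most $\min(M_\sigma,2b/\delta_\sigma)\le Cn_\sigma$ groups. For each group, take the sum of the functions $\varphi_{jlQ}$ over its boxes. Add the functions $v\mapsto\max_je^{v_j+y_j}$ for $y\in Y$. By \eqref{eq:cost}, this makes at most $C\eps^{-\beta}$ functions. If $P'$ gives them the same integrals, the first term in \eqref{eq:chain} vanishes and $\Delta_\sigma\le2\delta_\sigma$ for all $\sigma$. By \eqref{eq:err}, the error is at most $C\eps$. Rescale $\eps$.

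\emph{Step 4: proof of (b).} For each active type, record the integers $\lfloor P_{jl}(Q)/\delta_\sigma\rfloor$. There are $M=M_\sigma$ of them, with sum at most $M'=\lfloor b/\delta_\sigma\rfloor$. The logarithm of the number of possible records is at most
\[
 \log\binom{M+M'}{M}\le\min(M,M')\log\frac{2e\max(M,M')}{\min(M,M')}\le Cn_\sigma .
\]
Record also $\lfloor F_P(e^y)/\eps\rfloor$ for $y\in Y$. By \eqref{eq:cost}, there are at most $\exp(C\eps^{-\beta})$ complete records. By \eqref{eq:chain} and \eqref{eq:err}, measures with the same record have error at most $C\eps$. Rescale $\eps$.

\emph{Step 5: proof of (c).} We may take the $N$ sets to be disjoint subsets of $[-B,B]^d$, and $s_0\le1$. Apply (R) on their union to the following functions: the $N$ indicators, the functions $e^{v_j}$, the functions indexed by $Y$, and the group functions of the active types with $\rho_\sigma\ge\Lambda$. Choose $\Lambda$, depending on $\eta$, so large that these groups number at most $\eta\eps^{-\beta}/2$ and that the types with $\rho_\sigma\ge\Lambda$ contribute at most $\eta\eps/2$ to \eqref{eq:chain}. For small $\eps$, the resulting $P'$ has at most $N+\eta\eps^{-\beta}$ atoms.

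Now let $Q$ be a box of a type with $\rho_\sigma<\Lambda$. In the definition of $\varphi_{jlQ}(v)$, the relevant values of $t$ form an interval whose endpoints are Lipschitz in $v$. So $\varphi_{jlQ}$ is $C2^l$-Lipschitz, and it varies by at most $C2^ls_0h$ on each of the $N$ sets. Since $l,l_i\ge K-\Lambda$, its support in $\{v_d=0\}$ has diameter at most $C2^\Lambda h$. The sets that meet this support therefore have total mass at most $C_\Lambda A_0h^{d-1}$. Each set has the same mass under $P$ and $P'$, so
\[
 2^{-l}\Delta_\sigma\le C_\Lambda A_0s_0h^d=C_\Lambda A_0s_0\eps .
\]
There are at most $C_\Lambda$ such types. For $s_0$ small enough, they contribute at most $\eta\eps/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We first remove the restriction to bounded ratios.

\begin{proposition}\label{prop:global}
Let $H$ have mass at most $\tau$ and be concentrated on a Borel set $E\subseteq\Sx$. For $0<\eps<\tau$, there is a measure $H'$ with at most $C(\tau/\eps)^\beta$ atoms, all in $E$, that has the same first moments as $H$ and satisfies $\|\ell_H-\ell_{H'}\|_\infty\le\eps$. Furthermore, $\log N_d(\eps)\le C\eps^{-\beta}$ for $\eps<1$. The constant depends only on $d$.
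\end{proposition}

\begin{proof}
By scaling, take $\tau=1$. By inclusion--exclusion,
\[
 \ell_H(x)=\sum_{\varnothing\ne I\subseteq D}(-1)^{|I|+1}R_{H,I}(x),\qquad R_{H,I}(x)=\int\min_{j\in I}(w_jx_j)\,H(dw).
\]
Fix $I$. The function $R_{H,I}$ vanishes if $x_j=0$ for some $j\in I$. Otherwise write $x_j=2^{-m_j}x_j'$ for $j\in I$, with integers $m_j\ge0$ and $x_j'\in(1/2,1]$. Put $|m|=\max_{j\in I}m_j$ and
\[
 \omega(w)=\min_{j\in I}2^{-m_j}w_j\le2^{-|m|}.
\]
Where $\omega(w)>0$, let $w_j'=\min\{2^{-m_j}w_j/\omega(w),2\}$ for $j\in I$, and $w_j'=1$ for $j\notin I$. Some $j\in I$ has $w_j'x_j'\le1$, while a truncated coordinate has $w_j'x_j'>1$. Hence
\[
 \min_{j\in I}(w_jx_j)=\omega(w)\min_{j\in I}(w_j'x_j').
\]
Let $P$ be the image of $2^{|m|}\omega(w)H(dw)$ under $w\mapsto\log w'$. Then $P\in\cP$ with $B=1$. Define $P'$ in the same way from any $H'$ of mass at most one. Writing the minimum as an alternating sum of maxima, we find for all $x$ with exponents $m$ that
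\begin{equation}\label{eq:cell}
 |R_{H,I}(x)-R_{H',I}(x)|\le2^{-|m|}\min\{1,\,2^d\|F_P-F_{P'}\|_\infty\}.
\end{equation}

For each $(I,m)$ with $2^{|m|}\eps<1$, apply Lemma~\ref{lem:core}(a) with accuracy $2^{|m|}\eps$. The integral under $P$ of each function $f$ that it provides is the integral under $H$ of $2^{|m|}\omega(w)f(\log w')$. The total number of these functions is at most
\begin{equation}\label{eq:sumcells}
 C\sum_{I}\sum_m(2^{|m|}\eps)^{-\beta}\le C\eps^{-\beta}.
\end{equation}
Add $w_1,\ldots,w_d$ and apply (R) on $E$. The resulting $H'$ has the same first moments as $H$, hence the same mass. By \eqref{eq:cell}, $\|\ell_H-\ell_{H'}\|_\infty\le4^d\eps$. Rescale $\eps$.

For the entropy, classify $H$ by the classes of the measures $P$ in Lemma~\ref{lem:core}(b), with the same accuracies. The logarithm of the number of classes is bounded by \eqref{eq:sumcells}, and \eqref{eq:cell} bounds the diameter of each class by $4^d\eps$. Apply this to the angular measures divided by $d$.
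\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In \eqref{eq:canon}, a singleton $J$ is represented exactly by one column. For $|J|\ge2$, apply Proposition~\ref{prop:global} in dimension $|J|$ to the angular measure of $\ell^{(J)}$, with $E$ the open simplex. By \eqref{eq:rel}, this gives a coefficient matrix with positive entries, at most $C_{|J|}\eps^{-(1-1/|J|)}$ columns and relative error $\eps$. Multiply its row $j$ by $a_{jJ}$ and add zero rows outside $J$. Let $A$ consist of all these columns. Then (ii) and (iii) hold. Each term of \eqref{eq:canon} is approximated with relative error $\eps$, and so is the sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection*{A differential operator}

On $\R^{d-1}$, define
\[
 \cD_1=(-1)^{d-1}\partial_1\cdots\partial_{d-1},\qquad\cD_0=-\cD_1(\partial_1+\cdots+\partial_{d-1}),\qquad\cD=\cD_0+\cD_1 .
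\]
Applying $1-\sum_j\partial_j$ to $\max(w_1e^{u_1},\ldots,w_{d-1}e^{u_{d-1}},w_d)$ gives $w_d\prod_{j<d}1\{w_je^{u_j}<w_d\}$ almost everywhere. Applying $\cD_1$ next gives a point mass of size $w_d$ at $(\log(w_d/w_j))_{j<d}$ if $w\in\Sx_D$, and zero otherwise. Thus, in the sense of distributions,
\begin{equation}\label{eq:DL}
 \cD L=\mu .
\end{equation}
For a max-linear model with $r$ columns, we write $L_A$ and $\mu_A$. The measure $\mu_A$ has at most $r$ atoms.

Let $k_0(u)=\max(e^{u_1},\ldots,e^{u_{d-1}},1)$. The contribution of $\Sx_D$ to $L$ is the convolution $k_0*\mu$. The corresponding angular mass is $\int(1+\sum_je^{-u_j})\,d\mu$.

\begin{lemma}\label{lem:pert}
If $F\in C_c^\infty(\R^{d-1})$ and $\mu+\cD F\ge0$, then $L+F$ represents a stdf. Its interior measure is $\mu+\cD F$, and its angular measure agrees with $H$ outside $\Sx_D$.
\end{lemma}

\begin{proof}
Since $\cD k_0$ is the unit mass at the origin, $k_0*\cD F=F$. Replacing $\mu$ by $\mu+\cD F$ thus replaces $L$ by $L+F$. As $F$ has compact support, the values at $e_1,\ldots,e_d$ are unchanged.
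\end{proof}

\begin{lemma}\label{lem:low}
If $\mu$ dominates a positive multiple of Lebesgue measure on a cube $Q$, then there is $c>0$ such that $\int_Q|L_A-L|\,du\ge c\,r^{-1/\beta}$ for every $A$ with at most $r$ columns.
\end{lemma}

\begin{proof}
Divide $Q$ into at least $2r$ equal cubes of side $h\asymp r^{-1/(d-1)}$. At least half of them have no atom of $\mu_A$ in their interior. Place a rescaled copy of a fixed non-negative smooth bump inside each of these, and call the sum $\phi$. With $\cD^*$ the adjoint of $\cD$,
\[
 c\le\int\phi\,d(\mu-\mu_A)=\int(L-L_A)\,\cD^*\phi\,du\le Ch^{-d}\int_Q|L-L_A|\,du .\qedhere
\]
\end{proof}

\subsection*{The constant}

For $s\in(0,1/2)$, an \emph{$s$-pattern} consists of a cube $Q=(0,T)^{d-1}$, a function $f\in C_c^\infty(Q)$ and a finite set $Z$ such that
\[
 |f|\le1,\qquad1+\cD_0f\ge0,\qquad\int_{Q\setminus Z^s}(1+\cD_0f)\le s|Q| .
\]
Here $Z^s$ is the set of points within distance $s$ of $Z$. In words, a bounded perturbation moves almost all of Lebesgue measure close to $Z$. Let $\kappa(s)$ be the infimum of $\#Z/|Q|$ over all $s$-patterns, and define
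\[
 \kappa_d=\sup_{0<s<1/2}\kappa(s)\in[0,\infty].
\]

\subsection*{Lower bound}

Suppose $\Omega(\ell)>0$. Fix $s$, a number $0<\Omega'<\Omega(\ell)$, and $\eta=s/4$. By continuity, there are finitely many disjoint closed cubes $Q_i$ and numbers $g_i,L_i>0$ such that
\[
 (1-2\eta)g_i\le g\le(1-\eta)g_i\ \text{ and }\ L\le L_i\ \text{ on }Q_i,\qquad\sum_i|Q_i|(g_i/L_i)^\beta\ge\Omega' .
\]
Let $|\ell_A-\ell|\le\eps\ell$. Fix $i$, let $u_i$ be the lower corner of $Q_i$, and put $h=(\eps L_i/g_i)^{1/d}$. The map $z\mapsto u_i+hz$ takes a cube $Q=(0,T)^{d-1}$ onto the interior of $Q_i$, and $T\to\infty$ as $\eps\to0$. On $Q$, define $f(z)=(L_A-L)(u_i+hz)/(\eps L_i)$. Then $|f|\le1$, and \eqref{eq:DL} gives
\[
 (\cD_0+h\cD_1)f=\nu-\gamma .
\]
Here $\gamma(z)=g(u_i+hz)/g_i\in[1-2\eta,1-\eta]$, and $\nu$ is a non-negative measure on the set $Z$ of rescaled atoms of $\mu_A$ in $Q_i$.

Let $\phi$ be a smooth probability density supported within distance $s$ of the origin. Fix $\chi_0\in C_c^\infty((0,1)^{d-1})$ with values in $[0,1]$ and integral at least $1-\eta$. Put $\chi=\chi_0(\cdot/T)$ and $\tilde f=\chi\cdot(f*\phi)$. For large $T$, this is well defined and $|\tilde f|\le1$. On the support of $\chi$, the derivatives of $f*\phi$ up to order $d$ are bounded in terms of $\phi$ alone. The derivatives of $\chi$ are $O(1/T)$. By the product rule,
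\[
 1+\cD_0\tilde f=\chi\cdot(\nu*\phi)+1-\chi\cdot(\gamma*\phi)+O(h+1/T),
\]
uniformly on $Q$ and in $A$. For small $\eps$, this function is non-negative, and its integral over $Q\setminus Z^s$ is at most $(3\eta+o(1))|Q|\le s|Q|$. We have found an $s$-pattern. Therefore
\[
 \#Z\ge\kappa(s)|Q|=\kappa(s)\,|Q_i|\,(g_i/L_i)^\beta\eps^{-\beta}.
\]
Sum over $i$ and take the supremum over $s$ to get
\begin{equation}\label{eq:liminf}
 \liminf_{\eps\downarrow0}\eps^\beta r(\ell,\eps)\ge\kappa_d\,\Omega'\qquad\text{for all }0<\Omega'<\Omega(\ell).
\end{equation}
Applied to Example~\ref{ex:log}, this and Theorem~\ref{thm:upper} show that $\kappa_d<\infty$.

\subsection*{Upper bound}

Suppose $\Omega(\ell)<\infty$ and fix $\eta>0$. Choose $\tau>0$ so that $C(2\tau/\eta)^\beta\le\eta$, with $C$ from Proposition~\ref{prop:global}. Subdivide a large cube finely and keep the cells $Q_i$ on which $g_i=\min_{Q_i}g$ is positive. Put $L_i=\min_{Q_i}L$, and let $\mu_1\le\mu$ have density $g_i$ on $Q_i$ and zero elsewhere. We can arrange that $\mu-\mu_1$ has angular mass at most $\tau$ and that
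\[
 \sum_i|Q_i|(g_i/L_i)^\beta\le\Omega(\ell)+\eta .
\]
From now on, $C$ may depend on these cells, but not on $s$, on the pattern or on $\eps$.

Let $s$ be small, and take an $s$-pattern $(Q,f,Z)$ of side $T$ with $\#Z/|Q|\le\kappa_d+\eta$. Put $h=\eps^{1/d}$ and $h_i=(\eps L_i/g_i)^{1/d}$. Fill $Q_i$ with disjoint cubes of side $Th_i$, leaving a volume $o(1)$ as $\eps\to0$. On such a cube, with lower corner $u'$, set
\[
 F(u)=(1-s)\,\eps L_i\,f(z),\qquad z=(u-u')/h_i ,
\]
and set $F=0$ elsewhere. Then $F\in C_c^\infty$ and $|F|\le\eps L$. On each small cube, $\mu_1+\cD F$ has density
\[
 g_i\{s+(1-s)(1+\cD_0f(z))+o(1)\},
\]
which is non-negative for small $\eps$. By Lemma~\ref{lem:pert}, $L+F$ represents a stdf $\tilde\ell$, and $|\tilde\ell-\ell|\le\eps\ell$. We split its angular measure into three parts. Each will be approximated within $\eta\eps$ in $\|\cdot\|_\infty$, with its first moments preserved.

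\emph{The clusters.} Let $P$ be the restriction of $\mu_1+\cD F$ to the rescaled copies of $Q\cap Z^s$, in the coordinates $v=(-u,0)$. Its contribution to $\tilde\ell$ is $F_P$. Since $\int\cD F=0$ and $\mu$ has mass at most one, $P\in\cP$ for some $B$ that depends only on the cells. It is concentrated on
\[
 N\le(\kappa_d+\eta)(\Omega(\ell)+\eta)\,\eps^{-\beta}
\]
sets of diameter at most $Csh$. Let $\phi_h\ge0$ be a smooth bump, rescaled so that it equals one on a given cube of side $h$. Then
\[
 \int\phi_h\,d(\mu_1+\cD F)\le Ch^{d-1}+\int|F|\,|\cD^*\phi_h|\,du\le Ch^{d-1}+C\eps h^{-1}\le A_0h^{d-1},
\]
where $A_0$ depends neither on $s$ nor on the pattern. If $s$ was chosen small enough, Lemma~\ref{lem:core}(c) therefore applies. It uses at most $N+\eta\eps^{-\beta}$ atoms.

\emph{The rest of the interior.} Outside the clusters, $\mu_1+\cD F$ has angular mass at most $Cs+o(1)$. This is at most $\tau$ for small $s$ and $\eps$. Together with $\mu-\mu_1$, the angular mass is at most $2\tau$. Proposition~\ref{prop:global} uses at most $\eta\eps^{-\beta}$ atoms.

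\emph{The proper faces.} Proposition~\ref{prop:global}, in dimensions below $d$, uses $o(\eps^{-\beta})$ atoms. A vertex needs one atom.

By \eqref{eq:rel}, we conclude that
\[
 r\big(\ell,(1+3\eta)\eps\big)\le\{(\kappa_d+\eta)(\Omega(\ell)+\eta)+2\eta+o(1)\}\,\eps^{-\beta}.
\]
Letting $\eps\to0$ and then $\eta\to0$ gives $\limsup\eps^\beta r(\ell,\eps)\le\kappa_d\Omega(\ell)$.

For the logistic model, Lemma~\ref{lem:low} gives $r(\ell,\eps)\ge c\eps^{-\beta}$. Hence $\kappa_d>0$. Now \eqref{eq:liminf} and Theorem~\ref{thm:upper} show that $\Omega(\ell)<\infty$ for every regular $\ell$. The two bounds together prove the theorem.\qed

\section{Proof of Theorem~\ref{thm:entropy}}\label{app:entropy}

The upper bound on the entropy is part of Proposition~\ref{prop:global}. For the lower bound, fix a logistic stdf and a non-zero $\phi\in C_c^\infty((0,1)^{d-1})$. For an integer $m\ge1$ and $\xi\in[-1,1]^{m^{d-1}}$, put
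\[
 F_\xi(u)=c_0\,m^{-d}\sum_{i\in\{0,\ldots,m-1\}^{d-1}}\xi_i\,\phi(mu-i).
\]
For $c_0$ small enough, independently of $m$, we have $|\cD F_\xi|\le g$. By Lemma~\ref{lem:pert}, $L+F_\xi$ represents a stdf $\ell^\xi$. The bumps have disjoint supports, so
\begin{equation}\label{eq:pack}
 \|\ell^\xi-\ell^{\xi'}\|_\infty\ge c\,m^{-d}\max_i|\xi_i-\xi_i'| .
\end{equation}
The sign vectors give $2^{m^{d-1}}$ stdfs at mutual distance at least $2cm^{-d}$. Hence $\log N_d(\eps)\ge c\eps^{-\beta}$ for small $\eps$.

(i) Let $\delta$ be the worst-case error. The family is covered by $\exp(Cp\log p)$ balls of radius $p^{-3}$, so $\log N_d(\delta+2p^{-3})\le Cp\log p$. It follows that $\delta+2p^{-3}\ge c(p\log p)^{-1/\beta}$. Since $1/\beta\le2$, the term $2p^{-3}$ is negligible.

(ii) We use the argument of DeVore et al.\ (1989). Take the least $m$ with $m^{d-1}>p$. By the Borsuk--Ulam theorem, some $\xi$ with $\max_i|\xi_i|=1$ satisfies $T(\ell^\xi)=T(\ell^{-\xi})$. By \eqref{eq:pack}, one of these two stdfs is fitted with error at least $cm^{-d}\ge c_dp^{-1/\beta}$.\qed

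\section{Proof of Theorem~\ref{thm:growing}}\label{app:growing}

\paragraph{Upper bound in (ii).} Jambulapati et al.\ (2023) prove the following. A finite sum of norms on $\R^d$ can be reweighted, with $O(\eps^{-2}d\log(d/\eps)(\log d)^{5/2})$ non-zero and non-negative weights, so that it changes by a relative error of at most $\eps$. Start from the matrix of Theorem~\ref{thm:upper}, replace its zeros by sufficiently small positive numbers, and apply this result to the norms $\max_ja_{js}|x_j|$. The row sums are then $1+O(\eps)$. By monotonicity and homogeneity, normalizing them adds a relative error $O(\eps)$. The bound holds for all $d\ge2$ and $\eps\le1/2$.

\paragraph{Part (i).} Taking margins shows that $r_d(\eps)\ge r_m(\eps)\ge c_m\eps^{-(1-1/m)}$ for each fixed $m\le d$. This gives the lower bound.

For the upper bound, we use the range-tree recursion of Bentley (1980). Given at most $2^t$ points in $\R^q$, call a subset an \emph{orthant} if it is defined by an upper bound, strict or not, on each coordinate. We claim that there are at most $b(q,t)=\sum_{i\le q}\binom ti$ families, each consisting of disjoint sets, such that every orthant is a disjoint union of at most $b(q,t)$ of these sets. This is clear if $q=0$ or $t=0$. Otherwise, sort the points by their last coordinate and split them into two halves. An orthant is either an orthant of the lower half, or the union of an orthant of the upper half and a $(q-1)$-dimensional orthant of the lower half. Merge the $q$-dimensional families of the two halves in pairs, and add the $(q-1)$-dimensional families of the lower half. The claim follows from $b(q,t)=b(q,t-1)+b(q-1,t-1)$.

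By the first paragraph, we may start from an approximation $\ell_A$ with positive entries and at most $2^t$ columns, where $t=\lceil3\log_2(1/\eps)\rceil$. Since $d=o(t)$, the number $b=b(d-1,t)\le(et/d)^d$ is $\eps^{-o(1)}$. For positive $x$, let $O_j(x)$ be the set of columns $s$ for which $j$ is the first maximizer of $i\mapsto a_{is}x_i$. This is an orthant for the points $(a_{is}/a_{js})_{i\ne j}$, and
\[
 \ell_A(x)=\sum_jx_j\sum_{s\in O_j(x)}a_{js}.
\]
For each $j$ and each of the $b$ families, apply (G) to the sums of $a_{js}$ over its sets, with $\delta=\eps/(2db)$. By (R), the columns can be reweighted so that all group totals and row sums are preserved, with at most $db(1/\delta+1)+d=\eps^{-1-o(1)}$ non-zero weights. This changes $\ell_A(x)$ by at most $2b\delta\sum_jx_j\le\eps\ell(x)$.

\paragraph{Lower bound in (ii).} We adapt the random-sign argument of Erd\H{o}s and Spencer (1972). Divide $D$ into a group $G_0$ of size $M$ and groups $G_1,\ldots,G_t$ of size $m$. A \emph{transversal} is a set with exactly one element in each group. Let $U$ be the uniform distribution on the transversals, and put $\ell_0(x)=\int\max_{j\in I}x_j\,U(dI)$. This is a stdf after a rescaling of the coordinates, which does not affect relative errors. Suppose that a non-negative matrix $A$ with $r\le Mm^t/2$ columns satisfies $|\ell_A-\ell_0|\le\eps\ell_0$.

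Define a measure on the non-empty subsets $I$ of $D$ by
\[
 \nu(\{I\})=\sum_s\operatorname{Leb}\{y>0:\{j:a_{js}>y\}=I\}.
\]
Then $\ell_A(\one_S)=\nu(I\cap S\ne\varnothing)$. For each group $G$, we have $\ell_0(\one_D)=\ell_0(\one_G)=\sum_{j\in G}\ell_0(e_j)=1$. Therefore
\begin{align*}
 \nu(I\cap G=\varnothing)&=\ell_A(\one_D)-\ell_A(\one_G)\le2\eps,\\
 \nu(|I\cap G|\ge2)&\le\textstyle\sum_{j\in G}\ell_A(e_j)-\ell_A(\one_G)\le2\eps .
\end{align*}
Let $\nu'$ be the restriction of $\nu$ to the transversals, and put $W=\nu'-U$. Since $\nu(I\subseteq S)=\ell_A(\one_D)-\ell_A(\one_{D\setminus S})$, it follows that $|W(I\subseteq S)|\le(4t+6)\eps$ for all $S\subseteq D$.

View $W$ as an array indexed by $G_0\times\cdots\times G_t$. Given signs $(\xi_j)_{j\in D}$, split each group according to the sign. This gives
\begin{equation}\label{eq:signs}
 \sum_{j_0,\ldots,j_t}W(j_0,\ldots,j_t)\,\xi_{j_0}\cdots\xi_{j_t}\le2^{t+1}(4t+6)\eps .
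\end{equation}
The level sets of a column are nested, so at most one of them is a transversal. Hence $\nu'$ vanishes on at least half of the transversals, and there $W=-1/(Mm^t)$. Let $z(j_0)\le m^t$ count those among them that contain $j_0$.

Choose the signs on $G_1,\ldots,G_t$ independently at random, and then the signs on $G_0$ optimally. Khintchine's inequality states that $E|\sum_ic_i\xi_i|\ge(\sum_ic_i^2/2)^{1/2}$ (Szarek, 1976). Iterating it $t$ times with Minkowski's inequality shows that the left side of \eqref{eq:signs} has expectation at least
\[
 2^{-t/2}\sum_{j_0}\frac{\sqrt{z(j_0)}}{Mm^t}\ge(2m)^{-t/2}\sum_{j_0}\frac{z(j_0)}{Mm^t}\ge\frac12(2m)^{-t/2}.
\]
This contradicts \eqref{eq:signs} if $(16t+24)\eps<(8m)^{-t/2}$.

Fix $m$ and take the largest such $t$, so that $t\sim2\log(1/\eps)/\log(8m)$. Eventually $M=d-mt\ge d/2$, and thus
\[
 r_d(\eps)\ge\tfrac14\,d\,m^t=d\,\eps^{-2\log m/\log(8m)+o(1)}.
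\]
As $m$ is arbitrary, the bound follows.\qed

\section{Proofs of Theorems~\ref{thm:ls} and~\ref{thm:dir}}\label{app:est}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
(i) Let $\ell^*$ be a point of the compact convex set $\cL_d$ nearest to $\hat\ell$. Then
\[
 \|f-\ell^*\|^2\le\|f-\hat\ell\|^2-\|\ell^*-\hat\ell\|^2,\qquad f\in\cL_d .
\]
Taking $f=\ell$ shows that $\|\ell-\ell^*\|$ and $\|\ell^*-\hat\ell\|$ are both at most $\|\hat\ell-\ell\|$. Theorem~\ref{thm:upper} is uniform over $\cL_d$, so it applies to the random stdf $\ell^*$. Each of the three model classes has the max-linear models in its closure. Hence $\|\tilde\ell_r-\hat\ell\|\le\|\ell^*-\hat\ell\|+\delta$, where
\[
 \delta=Cr^{-1/\beta}+o_P(k^{-1/2})=o_P(k^{-1/2}).
\]
Taking $f=\tilde\ell_r$ gives $\|\tilde\ell_r-\ell^*\|^2\le2\delta\|\hat\ell-\ell\|+\delta^2=o_P(1/k)$. Apply the triangle inequality.

(ii) The density $g$ is bounded away from zero on some cube $Q$. By homogeneity and Lemma~\ref{lem:low}, $\|\ell_A-\ell\|\ge c\int_Q|L_A-L|\,du\ge cr^{-1/\beta}$.
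\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $b_j(I)=\int w_j1\{w_i=0\text{ for all }i\in I\}\,dH$. For $j\notin I$, with an empty maximum equal to zero,
\[
 \frac{\ell(\one_I+te_j)-\ell(\one_I)}t=\int\Big(w_j-\frac1t\max_{i\in I}w_i\Big)_+dH=b_j(I)+O(t^b).
\]
By \eqref{eq:rate}, $\hat b_j(I)-b_j(I)=O_P(k^{-1/4}+k^{-b/4})$. By inclusion--exclusion, $a_{jJ}$ is obtained from the $b_j(I)$ by the formula that defines $\hat a_{jJ}$. Thus $\hat a_{jJ}-a_{jJ}=o_P(1/\log k)$, and $\hat\cJ=\cJ$ with probability tending to one.

On this event, apply Theorem~\ref{thm:upper} with $\eps=Ck^{-1/2}$ and $C$ large. For large $k$, it gives a matrix $A$ in the class that defines $\hat A$, with $\|\ell_A-\ell\|\le d\eps$. Therefore $\|\ell_{\hat A}-\ell\|\le2\|\hat\ell-\ell\|+d\eps+1/k$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

C. Aistleitner, D. Bilyk and A. Nikolov (2018). Tusnády's problem, the transference principle, and non-uniform QMC sampling. In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2016}. Springer.

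A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff and Q. Zhang (2016). On sketching quadratic forms. In \emph{Proc.\ ITCS}.

C. Bayer and J. Teichmann (2006). The proof of Tchakaloff's theorem. \emph{Proc.\ Amer.\ Math.\ Soc.} 134.

J. Beck (1981). Balanced two-colorings of finite sets in the square I. \emph{Combinatorica} 1.

J. L. Bentley (1980). Multidimensional divide-and-conquer. \emph{Comm.\ ACM} 23.

A. Boulin and A. Bücher (2025). Structured linear factor models for tail dependence. arXiv:2507.16340.

J. Bourgain, J. Lindenstrauss and V. Milman (1989). Approximation of zonoids by zonotopes. \emph{Acta Math.} 162.

E. M. Bronshtein (1976). $\eps$-entropy of convex sets and functions. \emph{Siberian Math.\ J.} 17.

R. A. DeVore, R. Howard and C. Micchelli (1989). Optimal nonlinear approximation. \emph{Manuscripta Math.} 63.

J. H. J. Einmahl, A. Krajina and J. Segers (2012). An M-estimator for tail dependence in arbitrary dimensions. \emph{Ann.\ Statist.} 40.

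J. H. J. Einmahl, A. Kiriliouk and J. Segers (2018). A continuous updating weighted least squares estimator of tail dependence in high dimensions. \emph{Extremes} 21.

P. Erd\H{o}s and J. Spencer (1972). Imbalances in $k$-colorations. \emph{Networks} 1.

A.-L. Fougères, C. Mercadier and J. P. Nolan (2013). Dense classes of multivariate extreme value distributions. \emph{J. Multivariate Anal.} 116.

N. Goix, A. Sabourin and S. Clémençon (2015). Learning the dependence structure of rare events: a non-asymptotic study. In \emph{Proc.\ COLT}.

N. Goix, A. Sabourin and S. Clémençon (2017). Sparse representation of multivariate extremes with applications to anomaly detection. \emph{J. Multivariate Anal.} 161.

P. M. Gruber (1993). Asymptotic estimates for best and stepwise approximation of convex bodies I. \emph{Forum Math.} 5.

L. de Haan and A. Ferreira (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

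A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford (2023). Sparsifying sums of norms. In \emph{Proc.\ FOCS}.

J. Matou\v{s}ek (1996). Improved upper bounds for approximation by zonotopes. \emph{Acta Math.} 177.

D. E. McClure and R. A. Vitale (1975). Polygonal approximation of plane convex bodies. \emph{J. Math.\ Anal.\ Appl.} 51.

I. Molchanov (2008). Convex geometry of max-stable distributions. \emph{Extremes} 11.

A. Mourahib, A. Kiriliouk and J. Segers (2025a). Multivariate generalized Pareto distributions along extreme directions. \emph{Extremes} 28.

A. Mourahib, A. Kiriliouk and J. Segers (2025b). A penalized least-squares estimator for extreme-value models with multiple extreme directions. arXiv:2506.15272.

H. Richter (1957). Parameterfreie Abschätzung und Realisierung von Erwartungswerten. \emph{Blätter Deutsch.\ Ges.\ Versicherungsmath.} 3.

J. W. Siegel (2023). Optimal approximation of zonoids and uniform approximation by shallow neural networks. arXiv:2307.15285.

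E. S. Simpson, J. L. Wadsworth and J. A. Tawn (2020). Determining the dependence structure of multivariate extremes. \emph{Biometrika} 107.

S. J. Szarek (1976). On the best constants in the Khinchin inequality. \emph{Studia Math.} 58.

P. L. Zador (1982). Asymptotic quantization error of continuous signals and the quantization dimension. \emph{IEEE Trans.\ Inform.\ Theory} 28.
\par}

\end{document}
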